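\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Err}{\mathscr{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\pIC}{\mathrm{p}IC}
\newcommand{\pICr}{\mathrm{p}IC_{\infty}}
\newcommand{\prt}{\mathrm{prt}}
\newcommand{\relprt}{\overline{\mathrm{prt}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Random Tiles and the Information Theoretic Characterization\\ of the Partition Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main results of Prabhakaran and Prabhakaran
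(ICALP 2016) on pseudotranscripts. Both come from replacing each value of a
pseudotranscript by a random tile.

1. The logarithm of the partition bound equals the order-$\infty$ R\'enyi
information complexity of pseudotranscripts, for every relation and every
error function. Here the tile is chosen by tossing one coin for each row and
each column, and the proof is linearity of expectation.

2. The Shannon information complexity of pseudotranscripts is bounded below
in terms of the relaxed partition bound. Here the tile is chosen so that
each transcript probability is exactly truncated at a prescribed cap. The
resulting bound has a smaller additive loss than the original, and it holds
for error functions that vary with the input.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most lower bounds in communication complexity~\cite{Yao79} are of one of two
kinds. Information-theoretic bounds ask how much a transcript must reveal
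about the inputs~\cite{CSWY01,BJKS04}. Combinatorial bounds ask how cheaply
the table of a function can be covered by rectangles; the partition bound
$\prt$ of Jain and Klauck~\cite{JK10} subsumes the classical bounds of this
kind. Prabhakaran and Prabhakaran~\cite{PP16} discovered that the partition
bound belongs to the first kind as well: its logarithm is exactly a R\'enyi
information complexity. Our aim is to make the proof of this theorem, and of
its companion for Shannon information, as simple as we can.

\subparagraph*{Pseudotranscripts.}
The probability $p(q|x,y)$ that a protocol produces a transcript $q$ is a
function of Alice's input $x$ times a function of Bob's input $y$. A
\emph{pseudotranscript} is any random variable with this property, together
with an output $z_q$ for each value $q$. Minimizing the information that a
pseudotranscript of small error carries about the inputs gives the measure
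$\pIC$ when information is Shannon's, and $\pICr$ when it is R\'enyi's of
order $\infty$. The latter information is $\log\sum_q m_q$, where
$m_q=\max_{x,y}p(q|x,y)$.

\subparagraph*{Random Tiles.}
A tile is a rectangle labelled with an output, and both $\prt$ and its relaxed
version $\relprt$ ask for weights on tiles with a small total. We obtain
such weights by spreading the amount $m_q$ according to the law of a random
tile $T_q$. The weights themselves never have to be computed. All that
matters is how likely $T_q$ is to contain a given input, and how likely it is
to be nonempty.

\medskip\noindent $\bullet$
The main theorem of~\cite{PP16} is $\pICr=\log\prt$ (Theorem~\ref{thm:main}).
Its nontrivial direction turns a pseudotranscript into weights. The original
proof sorts the rows and columns for each $q$, assigns products of
consecutive gaps to a nested family of tiles, and verifies the constraints
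through a telescoping identity and an auxiliary conditional distribution. We
instead keep each row and each column independently at random. No ordering is
involved, and the constraints and the objective value follow from the
definition of the weights.

\medskip\noindent $\bullet$
The second result of~\cite{PP16} is that, on a domain of size $N$,
\begin{equation}
\label{eq:original}
\pIC(f,\varepsilon)\ \ge\ \delta\log\relprt(f,\varepsilon+\delta)-(\delta\log\log N+3).
\end{equation}
The original proof deletes a set of bad transcript--tile pairs. It bounds the
deleted mass by a Markov argument corrected for negative terms, and the
remaining weight by an area computation with two cases; each of these steps
also uses Jensen's inequality. We instead exhibit a random tile that
reproduces $\min\{p(q|x,y),\theta_q\}$ \emph{exactly}, for any cap
$\theta_q$. The error then depends on the caps alone, and is bounded by a
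one-variable inequality. This proves \eqref{eq:original} with $\delta$ in
place of $3$ (Theorem~\ref{thm:relaxed}).

\subsection{Related Work}

The notion of a pseudotranscript, the two results above and the easy
direction of the first (Lemma~\ref{lem:easy}) are from~\cite{PP16}. We know
of no other published proofs of these results, and we use no lemma of that
paper. The hyperbolic region that appears in the proof of Lemma~\ref{lem:cap}
also appears in its area computation.

That a rank-one matrix with entries in $[0,1]$ is an average of rectangles is
folklore, and we claim no novelty for it. Kol et al.~\cite{KMSY14} relate
nonnegative rank-one decompositions to a rectangle program, the smooth
rectangle bound. Closest in spirit to our Lemma~\ref{lem:hard} is the work of
Laplante, Lerays and Roland~\cite{LLR12}. They identify the partition bound
with the inverse efficiency of zero-communication protocols that may abort,
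building on the idea of guessing a transcript~\cite{Massar02}. In their
language, our construction guesses $q$ with probability proportional to
$m_q$, and lets each party accept by tossing a coin.

The relaxed partition bound is due to Kerenidis et al.~\cite{KLLRX12}, who
bounded it in terms of internal information complexity, with $\delta^2$ in
place of the leading $\delta$ of \eqref{eq:original}. Their proof
uses a sampling experiment of Braverman and Weinstein~\cite{BW12}, in which
the parties test two shared random thresholds. The tile in
Lemma~\ref{lem:cap} is a variant of that experiment. Finally,
Lemma~\ref{lem:tail} is a simple instance of the known bounds on
$E_\gamma$-divergence by relative entropy; see Sason and
Verd\'u~\cite[Section~VII-C]{SV16} for the optimal constant.

\section{Preliminaries}
\label{sec:prelims}

Throughout, $\cX,\cY,\cZ$ are finite nonempty sets, $N=|\cX||\cY|$, and
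$f:\cX\times\cY\to2^{\cZ}$ is a relation. An \emph{error function} $\Err$
assigns a nonnegative number to each input $(x,y)$; a constant $\varepsilon$
is a special case. We write $\log$ for the binary logarithm, $\ln$ for the
natural one, and $u_+=\max\{u,0\}$. An infimum over the empty set is $\infty$.

A \emph{tile} $t=(\cX_t\times\cY_t,z_t)$ consists of a rectangle in
$\cX\times\cY$ and a label $z_t\in\cZ$. Membership in a tile and emptiness of
a tile refer to its rectangle. Let $\cT$ be the set of tiles. For a weight
function $w:\cT\to[0,\infty)$, put
\[
|w|=\sum_{t\in\cT}w(t),\qquad\qquad
c_w(x,y,z)=\sum_{t\ni(x,y),\ z_t=z}w(t).
\]
The \emph{partition bound} $\prt(f,\Err)$ is the minimum of $|w|$ subject to
\begin{align}
\sum_{z\in\cZ}c_w(x,y,z)&=1 &&\text{for all }(x,y),\label{eq:total}\\
\sum_{z\in f(x,y)}c_w(x,y,z)&\ge1-\Err(x,y) &&\text{for all }(x,y).\label{eq:correct}
\end{align}
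The \emph{relaxed partition bound} $\relprt(f,\Err)$ is the same minimum with
``$\le1$'' in \eqref{eq:total}. Requiring $w\le1$, as is done in~\cite{PP16},
changes neither value: empty tiles can be given weight $0$, and the
constraints force $w\le1$ on all other tiles.

\section{Pseudotranscripts and Their Information Complexities}
\label{sec:definitions}

A \emph{pseudotranscript} $Q$ is specified by a distribution $p(\cdot|x,y)$ on
a finite or countable set $\cQ$ for each input, and an output $z_q\in\cZ$ for
each $q\in\cQ$, such that
\[
p(q|x,y)=\alpha(q,x)\,\beta(q,y)
\]
for some nonnegative functions $\alpha,\beta$. Its error is
$\err_{f,Q}(x,y)=\Pr[z_Q\notin f(x,y)\mid x,y]$. Let
\[
m_q=\max_{x,y}p(q|x,y),\qquad\qquad L(Q)=\sum_{q\in\cQ}m_q .
\]
We discard every $q$ with $m_q=0$. Since $m_q$ lies between any one of the
numbers $p(q|x,y)$ and their sum, $1\le L(Q)\le N$.

Given a distribution $\mu$ of the inputs $(X,Y)$, the R\'enyi mutual
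information of order $\infty$~\cite{Sibson69} is
$I_\infty(X,Y;Q)=\log\sum_q\max_{(x,y):\mu(x,y)>0}p(q|x,y)$. Its largest
value is $\log L(Q)$, attained whenever $\mu$ has full support. The two
measures of~\cite{PP16} are therefore
\[
\pICr(f,\Err)=\inf_{Q:\ \err_{f,Q}\le\Err}\log L(Q),\qquad\qquad
\pIC(f,\Err)=\inf_{Q:\ \err_{f,Q}\le\Err}\ \max_\mu I(X,Y;Q),
\]
where $Q$ ranges over pseudotranscripts.

\section{The Partition Bound Is $\pICr$}
\label{sec:main}

\begin{theorem}[\cite{PP16}]
\label{thm:main}
Every relation $f$ and error function $\Err$ satisfy
$\pICr(f,\Err)=\log\prt(f,\Err)$.
\end{theorem}

Each of the following two lemmas gives one inequality.

\begin{lemma}
\label{lem:easy}
$\pICr(f,\Err)\le\log\prt(f,\Err)$.
\end{lemma}

\begin{proof}
Given $w$ satisfying \eqref{eq:total} and \eqref{eq:correct}, let $Q$ take
values in $\cT$, with $p(t|x,y)=w(t)\,\ind[x\in\cX_t]\,\ind[y\in\cY_t]$ and
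output $z_t$. This is a pseudotranscript by \eqref{eq:total}, and its error is
at most $\Err$ by \eqref{eq:correct}. As $m_t\le w(t)$, we have $L(Q)\le|w|$.
\end{proof}

\begin{lemma}
\label{lem:hard}
$\pICr(f,\Err)\ge\log\prt(f,\Err)$.
\end{lemma}

\begin{proof}
Let $Q$ be a pseudotranscript with $\err_{f,Q}\le\Err$. Divide
$\alpha(q,\cdot)$ and $\beta(q,\cdot)$ by their maxima, whose product is
$m_q$, to write
\begin{equation}
\label{eq:normal}
p(q|x,y)=m_q\,a_q(x)\,b_q(y)\qquad\text{with } a_q(x),\,b_q(y)\in[0,1].
\end{equation}
Draw a tile $T_q$ with label $z_q$ by keeping each row $x$ with probability
$a_q(x)$ and each column $y$ with probability $b_q(y)$, all independently.
Give each nonempty tile $t$ the weight $w(t)=\sum_q m_q\Pr[T_q=t]$, and empty
tiles the weight $0$. Summing over tiles,
\begin{equation}
\label{eq:weights}
|w|=\sum_q m_q\Pr[T_q\text{ is nonempty}],\qquad\qquad
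c_w(x,y,z)=\sum_{q:\,z_q=z}m_q\Pr[(x,y)\in T_q].
\end{equation}
The first sum is at most $L(Q)$. By \eqref{eq:normal}, the terms of the second
are $p(q|x,y)$, so $c_w(x,y,z)=\Pr[z_Q=z\mid x,y]$. Thus \eqref{eq:total} and
\eqref{eq:correct} hold, and $\prt(f,\Err)\le L(Q)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The identities
\eqref{eq:weights} hold for any random tiles $T_q$ labelled $z_q$, and the
next section uses them with a different choice.

\section{The Relaxed Partition Bound and $\pIC$}
\label{sec:relaxed}

\begin{theorem}
\label{thm:relaxed}
For every relation $f$, error function $\Err$ and $\delta\in(0,1]$, if
$\pIC(f,\Err)$ is finite then
\[
\relprt(f,\Err+\delta)\ \le\ 1+2^{\pIC(f,\Err)/\delta}\,\ln N .
\]
Consequently, for $N\ge2$,
\[
\pIC(f,\Err)\ \ge\ \delta\log\relprt(f,\Err+\delta)-(\delta\log\log N+\delta).
\]
\end{theorem}

This implies \eqref{eq:original}. (For $\delta=0$ that inequality says only
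$\pIC\ge-3$, and for $N=1$ its right side is undefined.) The proof truncates
the probabilities $p(q|x,y)$. Our first lemma realizes the truncated
probabilities by tiles of small total weight, and the second bounds the mass
that is cut off.

\begin{lemma}
\label{lem:cap}
Let $Q$ be a pseudotranscript and let $\theta_q\ge0$ for $q\in\cQ$. There is a
weight function $w$ with
\[
c_w(x,y,z)=\sum_{q:\,z_q=z}\min\{p(q|x,y),\theta_q\}\quad\text{for all }x,y,z,
\qquad\qquad |w|\le1+\ln L(Q)\sum_q\theta_q .
\]
\end{lemma}

\begin{proof}
Write $L=L(Q)$ and take $a_q,b_q$ from \eqref{eq:normal}. Let $U,V$ be
independent and uniform on $(0,1]$, and let $T_q$ be the tile with label $z_q$
and rectangle
\[
\bigl\{x:\ U\le a_q(x)\bigr\}\ \times\
\bigl\{y:\ V\le b_q(y)\le\theta_q/(m_qU)\bigr\}.
\]
Define $w$ from these tiles as before, so that \eqref{eq:weights} holds. If
$b_q(y)>0$, then $(x,y)\in T_q$ exactly when $V\le b_q(y)$ and
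$U\le\min\{a_q(x),\theta_q/(m_qb_q(y))\}$. Hence
\[
m_q\Pr[(x,y)\in T_q]=\min\{p(q|x,y),\theta_q\}.
\]
If $b_q(y)=0$, both sides vanish. This gives the formula for $c_w$.

A nonempty $T_q$ requires $V\le\theta_q/(m_qU)$. Separating out the event
$U\le1/L$,
\[
m_q\Pr[T_q\text{ is nonempty}]\ \le\ \frac{m_q}{L}+\int_{1/L}^1\frac{\theta_q}{u}\,du
\ =\ \frac{m_q}{L}+\theta_q\ln L .
\]
Summing over $q$ gives the bound on $|w|$.
\end{proof}

Below, $D(p\|r)=\sum_qp(q)\log\frac{p(q)}{r(q)}$ denotes relative entropy.

\begin{lemma}
\label{lem:tail}
For distributions $p,r$ on $\cQ$ and $K>1$, we have
$\sum_q\bigl(p(q)-Kr(q)\bigr)_+\le D(p\|r)/\log K$.
\end{lemma}

\begin{proof}
We may assume that $p(q)=0$ whenever $r(q)=0$, and ignore such $q$. The
function $\phi(u)=u\ln u-u+1$ is nonnegative, and $\phi'(u)=\ln u\ge\ln K$ for
$u\ge K$. Therefore $(u-K)_+\ln K\le\phi(u)$ for all $u\ge0$. Substitute
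$u=p(q)/r(q)$, multiply by $r(q)$ and sum over $q$. The right side becomes
$D(p\|r)\ln2$.
\end{proof}

To choose the caps we use a textbook property of channel
capacity~\cite[Theorem~4.5.1]{Gallager68}, whose short proof is recalled in
Appendix~\ref{app:capacity}. It takes the place of the minimax identity for
$\relprt$ used in~\cite{PP16}.

\begin{fact}
\label{fact:capacity}
For every $Q$ there is a distribution $r$ on $\cQ$ such that
$D(p(\cdot|x,y)\,\|\,r)\le\max_\mu I(X,Y;Q)$ for all $(x,y)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:relaxed}]
Fix $C>\pIC(f,\Err)$ and a pseudotranscript $Q$ with $\err_{f,Q}\le\Err$ and
$\max_\mu I(X,Y;Q)\le C$. Take $r$ from Fact~\ref{fact:capacity}, set
$K=2^{C/\delta}>1$, and apply Lemma~\ref{lem:cap} with $\theta_q=Kr(q)$. At
each input, $\sum_zc_w(x,y,z)\le\sum_qp(q|x,y)=1$. By Lemma~\ref{lem:tail},
the truncation removes mass at most $C/\log K=\delta$, so
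\[
\sum_{z\in f(x,y)}c_w(x,y,z)\ \ge\ 1-\Err(x,y)-\delta .
\]
Thus $\relprt(f,\Err+\delta)\le|w|\le1+K\ln N$. Letting $C$ decrease to
$\pIC(f,\Err)$ proves the first inequality. The second follows by taking
logarithms, since $1+K\ln N\le2K\log N$ for $K\ge1$ and $N\ge2$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

\subparagraph*{A fixed input distribution.}
The distributional bound $\relprt^\mu(f,\varepsilon)$ of~\cite{KLLRX12} asks
for \eqref{eq:correct} only on average over $\mu$. Suppose that $Q$ has
average error at most $\varepsilon$ under $\mu$, and let $r$ be the
distribution of $Q$ under $\mu$. The $\mu$-average of $D(p(\cdot|x,y)\|r)$ is
$I(X,Y;Q)$. Averaging Lemma~\ref{lem:tail} in the proof above therefore gives,
without Fact~\ref{fact:capacity},
\[
\relprt^\mu(f,\varepsilon+\delta)\ \le\ 1+2^{I(X,Y;Q)/\delta}\,\ln L(Q).
\]
In particular, the term $\log\log N$ enters only as an upper bound on the
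logarithm of the order-$\infty$ information $\log L(Q)$.

\subparagraph*{More parties.}
For $k$ parties holding one input each, let tiles be labelled $k$-fold product
sets, and let $p(q|x_1,\dots,x_k)$ be a product of $k$ factors, one for each
input. Theorem~\ref{thm:main} holds with the same proof: normalize each
factor, and toss one coin for each possible input of each party.

\appendix

\section{Proof of Fact~\ref{fact:capacity}}
\label{app:capacity}

Write $p_v=p(\cdot|v)$ for an input $v=(x,y)$, and $I_\mu$ for $I(X,Y;Q)$
under $\mu$. We have $I_\mu=H(\mu)-\sum_q\Pr[Q=q]\,H(X,Y\mid Q=q)$, where the
$q$th term is continuous in $\mu$ and at most $m_q\log N$. So $I_\mu$ is
continuous and attains its maximum $C$. Let $\mu$ be a maximizer and
$r=\sum_v\mu(v)p_v$. For any distribution $s$ on $\cQ$,
\[
\sum_v\mu(v)D(p_v\|s)=C+D(r\|s)\ge C .
\]
Fix an input $u$ and $\lambda\in(0,1)$. Under the input distribution that is
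$u$ with probability $\lambda$ and is drawn from $\mu$ otherwise, $Q$ has
distribution $s_\lambda=(1-\lambda)r+\lambda p_u$. The mutual information is
at most $C$, and hence
\[
C\ \ge\ (1-\lambda)\sum_v\mu(v)D(p_v\|s_\lambda)+\lambda D(p_u\|s_\lambda)
\ \ge\ (1-\lambda)C+\lambda D(p_u\|s_\lambda).
\]
Thus $D(p_u\|s_\lambda)\le C$. Now let $\lambda\to0$. Fatou's lemma, applied
to the nonnegative terms
$p_u(q)\ln\frac{p_u(q)}{s_\lambda(q)}-p_u(q)+s_\lambda(q)$, gives
$D(p_u\|r)\le C$. \qed

\end{document}
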